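\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,theorem,latexsym,parskip}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\disc}{\mathop{\rm disc}\nolimits}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\theoremstyle{break}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

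\title{Calabi--Yau manifolds with everywhere good reduction\\ over quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $n\geq 3$, we construct a simply connected Calabi--Yau manifold over $\Q$ which acquires good reduction everywhere over a positive proportion of quadratic fields. We also find such manifolds over infinitely many number fields of each higher degree. For threefolds this settles in which degrees everywhere good reduction is possible, since Abrashkin and Fontaine have excluded $\Q$.
\end{abstract}

\section{Introduction}

Abrashkin \cite{A} and Fontaine \cite{F} proved that a smooth projective variety over $\Q$ with good reduction everywhere has Hodge numbers $h^{i,j}=0$ whenever $i\neq j$ and $i+j\leq 3$. Thus it cannot be a non-zero abelian variety, a K3 surface or a Calabi--Yau threefold. This leaves the problem of finding the number fields over which these varieties do occur, and first of all their possible degrees.

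Elliptic curves with everywhere good reduction exist over infinitely many quadratic fields \cite{Setzer}. For K3 surfaces, the main difficulty is the Kummer construction at the prime $2$, which was analysed in \cite{LS} and \cite{M}. Gonzalez-Hernandez \cite{GH} gave an example over a quadratic field, and Schr\"oer \cite{Schroer} obtained examples over three quadratic fields and an infinite family of $S_3$-fields. For simply connected Calabi--Yau threefolds, we know of no example over a quadratic field in the literature.

In this paper, we treat all dimensions $n\geq 3$ at once. By a \emph{Calabi--Yau $n$-fold} we mean a smooth projective variety of dimension $n$ with trivial canonical bundle which is simply connected over $\C$ and has $h^{i,0}=0$ for $0<i<n$. A variety over a number field $K$ has \emph{everywhere good reduction} if, for every finite place $v$, it has a smooth projective model over the ring of integers of $K_v$. Our main result is the following:

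\begin{Theorem}\label{thm}
For every $n\geq 3$, there is a Calabi--Yau $n$-fold $X_n$ over $\Q$ which has everywhere good reduction over $\Q(\sqrt m)$ for all squarefree integers $m$, of either sign, such that
\[
m\equiv 3 \bmod 4,\qquad 3\cdot 5\cdot 7\cdot 13\cdot 139\mid m.
\]
If $n$ is even, then it suffices that $65\mid m$.
\end{Theorem}

When ordered by discriminant, these fields form a positive proportion of the real and of the imaginary quadratic fields. In higher degree, and for two particular quadratic fields, we obtain a single projective model over the whole ring of integers:

\begin{Theorem}\label{thm2}
For every $d\geq 3$, there are infinitely many number fields $K$ of degree $d$ with the following property: for each $n\geq 3$, there is a smooth projective scheme over $\OO_K$ whose generic fibre is a Calabi--Yau $n$-fold. The fields $\Q(\sqrt 7)$ and $\Q(\sqrt{65})$ also have this property.
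\end{Theorem}

Together with the result of Abrashkin and Fontaine, this answers the question of the degrees for threefolds:

\begin{Corollary}
There is a Calabi--Yau threefold with everywhere good reduction over some number field of degree $d$ if and only if $d\geq 2$. In that case there are infinitely many such fields.
\end{Corollary}

We do not determine all quadratic fields that occur, nor the one of least discriminant.

Our manifolds are generalised Kummer varieties, that is, smooth models of quotients of a product of $n$ genus one curves by $(\Z/2\Z)^{n-1}$. The group action differs from that in \cite{Borcea}, \cite{CH} by translations. As a result, the quotient can be assembled from rational surfaces, and only these have to be resolved in residue characteristic $2$. For $n=3$ one obtains special members of Schoen's family of fibre products \cite{Schoen}, whose description as quotients appears in \cite{DW}. In odd dimension we pass to $\Q$ by a Weil restriction, as was done for another generalised Kummer threefold in \cite{CS}.

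Section \ref{s:surf} introduces the rational surfaces and their integral models. We build the Calabi--Yau manifolds from them in section \ref{s:gen} and derive a criterion for good reduction in section \ref{s:crit}. Theorem \ref{thm} is proved in section \ref{s:quad}. The last section contains the proof of Theorem \ref{thm2} and an explicit threefold.

\section{Rational Kummer surfaces and their models}
\label{s:surf}

Let $L$ be a field of characteristic zero. Consider an elliptic curve $E$ and a separable binary quadratic form $q$ over $L$. They give two double covers of $\PP^1$,
\[
E:\; y^2=g(x)\quad(\deg g=3),\qquad\qquad C:\; w^2=q(s,t).
\]
We divide $E\times C$ and $C\times C$ by the product of the two covering involutions. The quotients have only nodes as singularities. Denote their minimal resolutions by $Y(E,q)$ and $W(q)$, respectively. The factors $C$ induce morphisms
\[
\pi: Y(E,q)\to\PP^1,\qquad \alpha,\beta: W(q)\to\PP^1
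\]
with geometrically connected fibres. Exchanging the factors of $C\times C$ exchanges $\alpha$ and $\beta$.

Before resolution, the surfaces are double covers of $\PP^1\times\PP^1$ with branch curves of bidegree $(4,2)$ and $(2,2)$. Hence
\begin{equation}\label{eq:K}
\omega_{Y(E,q)}^{-1}=\pi^*\OO(1),\qquad \omega_{W(q)}^{-1}=\alpha^*\OO(1)\otimes\beta^*\OO(1).
\end{equation}
Both are conic bundles over $\PP^1$, so they are geometrically rational. The map $\pi$ is the relatively minimal elliptic fibration with generic fibre $q(s,1)\,y^2=g(x)$. It has fibres of type $I_0^*$ at the two zeros of $q$. If $E^{(c)}$ denotes the quadratic twist by $c\in L^*$, then
\begin{equation}\label{eq:twist}
Y(E,q)\cong Y(E^{(c)},q/c),\qquad W(q)\cong W(q/c),
\end{equation}
compatibly with $\pi,\alpha,\beta$.

Now let $R$ be a Dedekind domain with fraction field $L$. We allow $R=L$. For $q\in R[s,t]$, let $U_q\subset\PP^1_R$ be the open set where $q$ does not vanish.

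\begin{Definition}
An adapted model of $Y(E,q)$ is a smooth projective model $\cY$ over $R$ such that $\pi$ extends to a morphism $\cY\to\PP^1_R$ which is smooth over $U_q$.

An adapted model of $W(q)$ is a smooth projective model $\cW$ over $R$ such that $\alpha$ and $\beta$ extend to morphisms $\cW\to\PP^1_R$ which are smooth over $U_q$, and $(\alpha,\beta)$ is \'etale over $U_q\times_R U_q$.
\end{Definition}

We will construct adapted models for two kinds of forms. Call $q\in R[s,t]$ \emph{tame} if $2\disc(q)$ is a unit in $R$. Call it \emph{standard} if
\[
q=T(T+4S)
\]
for some basis $S,T$ of the module $Rs+Rt$. By an elliptic curve over $R$ we mean one given by a Weierstrass equation over $R$ with unit discriminant.

\begin{Lemma}\label{lem:tame}
Let $q$ be tame. Then $W(q)$ has an adapted model, and so does $Y(E,q)$ for every elliptic curve $E$ over $R$.
\end{Lemma}

\emph{Proof:} The conic $C$ is smooth over $R$. The fixed scheme of the involution on $E\times_R C$, resp.~$C\times_R C$, is finite \'etale over $R$. After blowing it up, the fixed scheme is a smooth relative divisor. Since $2$ is invertible, the quotient is smooth and projective over $R$. Over $U_q$ the involution acts freely and $C\to\PP^1_R$ is \'etale. The conditions on $\pi,\alpha,\beta$ can therefore be checked on the product, where they are clear. \qed

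If $2$ is not invertible, the quotients have wild singularities. We avoid them by starting from the plane.

\begin{Lemma}\label{lem:pencil}
Let $F,G\in R[x,y,z]$ be forms of degree $e$ such that $\Gamma=\{F=0\}$ is a smooth curve over $R$. Assume that the divisor of $G$ on $\Gamma$ is a sum $P_1+\dots+P_r$ of sections, not necessarily disjoint or distinct. Then there is a sequence $\cS\to\PP^2_R$ of $r$ blow-ups in sections lying over $\{F=G=0\}$, and a morphism $\varphi:\cS\to\PP^1_R$ extending $(F:-G)$, with the following properties:
\begin{itemize}
\item The class of $\varphi^*\OO(1)$ is $eH-\sum B_i$, where $H$ is the pull-back of a line and the $B_i$ are the total transforms of the exceptional divisors.
\item If $(S:T)$ is a geometric point of $\PP^1_R$ for which $\{TF+SG=0\}$ is a smooth curve, then the fibre of $\varphi$ at $(S:T)$ maps isomorphically to this curve, and $\varphi$ is smooth along it.
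\end{itemize}
\end{Lemma}

\emph{Proof:} Start with $\cS_0=\PP^2_R$, $F_0=F$ and $G_0=G$. Suppose that $F_i$ cuts out a copy of $\Gamma$ in $\cS_i$ on which $G_i$ has divisor $P_{i+1}+\dots+P_r$. Let $\cS_{i+1}$ be the blow-up of $\cS_i$ in the section $P_{i+1}$ of this copy. It is smooth and projective over $R$, and its formation commutes with base change.

Both $F_i$ and $G_i$ vanish on the centre. Dividing their pull-backs by the equation of the exceptional divisor gives $F_{i+1}$ and $G_{i+1}$. Then $F_{i+1}$ cuts out the strict transform of $\Gamma$. This is isomorphic to $\Gamma$ and meets the exceptional divisor in $P_{i+1}$, so the induction continues. On $\cS=\cS_r$, the sections $F_r$ and $G_r$ have no common zero. Put $\varphi=(F_r:-G_r)$. The first property holds by construction.

For $i<r$, the curve $\{TF_i+SG_i=0\}$ passes through $P_{i+1}$. If it is smooth, then $\{TF_{i+1}+SG_{i+1}=0\}$ is its strict transform and is isomorphic to it. This identifies the scheme-theoretic fibre of $\varphi$. As this fibre is a smooth divisor on a smooth surface, the relative differential of $\varphi$ has no zero along it. \qed

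\begin{Proposition}\label{prop:standard}
Let $q$ be standard. Then $W(q)$ has an adapted model. So does $Y(E,q)$ for every elliptic curve $E$ over $R$ whose $2$-torsion points are $L$-rational.
\end{Proposition}

\emph{Proof:} We use $(S:T)$ as coordinates on $\PP^1_R$. A geometric point of $U_q$ has the form $(\sigma:1)$ with $\delta:=1+4\sigma\neq 0$.

We begin with $Y(E,q)$. In the usual notation for Weierstrass equations, put
\begin{equation}\label{eq:FG}
\begin{aligned}
F&=y^2z+a_1xyz+a_3yz^2-x^3-a_2x^2z-a_4xz^2-a_6z^3,\\
G&=(2y+a_1x+a_3z)^2z.
\end{aligned}
\end{equation}
Since the discriminant is a unit, the linear form $2y+a_1x+a_3z$ is non-zero modulo every prime. Hence $G$ does not vanish identically on any fibre of $E$, and its divisor on $E$ is horizontal. On the generic fibre, it consists of the origin with multiplicity three and the points of order two, each with multiplicity two. These points extend to sections. Lemma \ref{lem:pencil} now gives a morphism $\pi:\cY\to\PP^1_R$.

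We have the identity
\begin{equation}\label{eq:cubic}
4(F+\sigma G)=\delta\,(2y+a_1x+a_3z)^2z-(4x^3+b_2x^2z+2b_4xz^2+b_6z^3).
\end{equation}
In characteristic different from $2$, it shows that $\{F+\sigma G=0\}$ is the twist of $E$ by $\delta$. In characteristic $2$, the form $F+\sigma G$ arises from $F$ by the substitution $y\mapsto y+\xi(a_1x+a_3z)$, where $\xi^2+\xi=\sigma$. In both cases the curve is smooth, so $\pi$ is smooth over $U_q$. The fibres of $\pi$ are anticanonical, so $\cY_L\to\PP^1_L$ is relatively minimal. By (\ref{eq:cubic}), it has the same generic fibre as $Y(E,q)$. Hence the two are isomorphic over $\PP^1_L$.

For $W(q)$, we use the forms
\[
F=y^2+yz-xz,\qquad G=(2y+z)^2,\qquad\text{so that}\quad G-4F=z(z+4x).
\]
The conic $\{F=0\}$ is smooth over $R$, and $G$ cuts out twice the sum of the sections $(1:0:0)$ and $(1:2:-4)$. Apply Lemma \ref{lem:pencil}, and then blow up the section $Q=(0:1:0)$, which is disjoint from the conic. Call the result $\cW$. Let $\beta$ be induced by $\varphi$, and let $\alpha=(x:z)$ be the projection from $Q$.

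All centres other than $Q$ lie over $z(z+4x)=0$. Thus $\alpha$ is a $\PP^1$-bundle over $U_q$. The member of the pencil at $(\sigma:1)\in U_q$ is
\[
\delta\,(y^2+yz)+\sigma z^2-xz=0.
\]
This conic is smooth in every characteristic and does not contain $Q$. Hence it is the fibre of $\beta$, and $\beta$ is smooth over $U_q$. As a polynomial in $y$, its equation has discriminant $\delta\,z(z+4x)$. So the restriction of $\alpha$ to this fibre is \'etale over $U_q$. It follows that $(\alpha,\beta)$ is \'etale over $U_q\times_R U_q$.

The same discriminant shows that $\cW_L$ resolves the double cover $w^2=q(s,t)\,q(s',t')$ of $\PP^1\times\PP^1$. By the first property in Lemma \ref{lem:pencil}, its anticanonical bundle is $\alpha^*\OO(1)\otimes\beta^*\OO(1)$. Therefore the resolution is minimal, and $\cW_L\cong W(q)$. \qed

\section{Generalised Kummer varieties as fibre products}
\label{s:gen}

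We now pass to higher dimension. Fix two pairs $(E_1,q_1)$ and $(E_2,q_2)$ over $L$ such that the quartic form $q_1q_2$ is separable. The indices of $E_i$ and $q_i$ will be read modulo $2$. Define varieties $Z_i$ with morphisms $\pi_i:Z_i\to\PP^1$ by
\[
Z_1=Y(E_1,q_1),\quad \pi_1=\pi,\qquad\quad Z_i=Z_{i-1}\times_{\PP^1}W(q_i)\quad(i\geq 2).
\]
The fibre product is formed with $\pi_{i-1}$ and $\alpha$, and $\pi_i$ is induced by $\beta$. For $n\geq 3$, we close the chain with a second elliptic surface:
\begin{equation}\label{eq:V}
V_n=Z_{n-2}\times_{\PP^1}Y(E_{n-1},q_{n-1}).
\end{equation}
Thus $V_n$ is built from $n-1$ surfaces, and consecutive surfaces belong to different forms. The curve $E_2$ plays no role if $n$ is even.

\begin{Lemma}\label{lem:smooth}
Suppose that $q_1,q_2\in R[s,t]$ have unit resultant and that the surfaces involved have adapted models. Form $\cZ_i$ and $\mathcal V_n$ from these models by the same fibre products. Then they are smooth and projective over $R$, of relative dimensions $i+1$ and $n$. Moreover, $\pi_i$ is smooth over $U_{q_i}$.
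\end{Lemma}

\emph{Proof:} Projectivity is clear. The open sets $U_i=U_{q_i}$ satisfy $U_1\cup U_2=\PP^1_R$. We argue by induction on $i$, the case $i=1$ being part of the hypothesis. Let $\cW$ be the model of $W(q_i)$.

Over $U_{i-1}$, the projection $\cZ_i\to\cW$ is smooth, being a base change of $\pi_{i-1}$. Over $U_i$, the projection $\cZ_i\to\cZ_{i-1}$ is smooth, being a base change of $\alpha$. Hence $\cZ_i$ is smooth over $R$ of the stated dimension. The same argument applies to $\mathcal V_n$.

Consider a point of $\cZ_i$ at which $\beta$ takes its value in $U_i$. If the value of $\alpha$ lies in $U_{i-1}$, then $\pi_i$ is locally the composite of the smooth maps $\cZ_i\to\cW$ and $\beta$. Otherwise the value of $\alpha$ lies in $U_i$, and $(\alpha,\beta)$ is \'etale at the image of our point. Then its base change $\cZ_i\to\cZ_{i-1}\times_R\PP^1_R$ is \'etale there, and $\pi_i$ is again smooth. \qed

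By Lemma \ref{lem:tame} for $R=L$, the varieties $Z_i$ and $V_n$ are always smooth.

\begin{Proposition}\label{prop:CY}
Let $L\subset\C$. Then $V_n$ is a Calabi--Yau $n$-fold.
\end{Proposition}

\emph{Proof:} Inside the product of the $n-1$ surfaces, $V_n$ is the complete intersection of $n-2$ divisors. Each is the pull-back of the diagonal in $\PP^1\times\PP^1$. By (\ref{eq:K}), their sum is anticanonical. So $V_n$ has trivial canonical bundle by adjunction.

For the rest, we may assume $L=\C$. All maps in the tower
\[
V_n\to Z_{n-2}\to\dots\to Z_1
\]
are proper with connected fibres, so all its members are connected. The maps have sections, because $\pi$ and $\alpha$ do. Since $Z_1$ is rational and each $Z_i\to Z_{i-1}$ is a conic bundle, $Z_{n-2}$ is rational and hence simply connected.

The elliptic fibration $V_n\to Z_{n-2}$ is smooth along its section. By \cite[Lemma 1.5]{Nori}, the fundamental group of a general fibre therefore surjects onto that of $V_n$. Some fibre is of type $I_0^*$ and thus simply connected. It has a simply connected neighbourhood in $V_n$, which contains all nearby fibres. Hence $V_n$ is simply connected.

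Finally, let $D$ be the genus one curve $\{w_1^2=q_1(s,t),\ w_2^2=q_2(s,t)\}\subset\PP^3$. Write $E_i$ as $y^2=g_i(x)$. The function field of $V_n$ is obtained from $\C(x,s_1,\dots,s_{n-2},x')$ by adjoining square roots of the $n-1$ products
\[
g_1(x)\,q_1(s_1,1),\qquad q_i(s_{i-1},1)\,q_i(s_i,1)\quad(1<i<n-1),\qquad q_{n-1}(s_{n-2},1)\,g_{n-1}(x').
\]
Adjoining square roots of all their factors gives the function field of
\[
E_1\times D^{n-2}\times E_{n-1}.
\]
So $V_n$ is birational to the quotient of this product by $\langle\gamma_1,\dots,\gamma_{n-1}\rangle\cong(\Z/2\Z)^{n-1}$, where $\gamma_i$ changes the signs of the two square roots belonging to the $i$-th product. It acts by $-1$ on the holomorphic differentials of the $i$-th and $(i+1)$-st curves and fixes the others. A wedge product of some of the $n$ differentials is thus invariant only if it involves all of them or none. This gives $h^{i,0}(V_n)=0$ for $0<i<n$. \qed

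In odd dimension, the chain has a midpoint and is compatible with descent. We refer to \cite[\S 7.6]{BLR} for Weil restrictions.

\begin{Lemma}[Weil restriction]\label{lem:weil}
Let $L'/L$ be a quadratic extension, with conjugation denoted by a bar. Consider pairs over $L'$ with $(E_2,q_2)=(\bar E_1,\bar q_1)$, and let $n=2h+1$. Then
\[
X=\Res_{\PP^1_{L'}/\PP^1_L}Z_h
\]
is a projective variety over $L$ with $X_{L'}\cong V_n$.
\end{Lemma}

\emph{Proof:} The Weil restriction of a projective morphism along a finite \'etale cover is projective, and $X_{L'}=Z_h\times_{\PP^1}\bar Z_h$. The variety $\bar Z_h$ is built like $Z_h$ with the two pairs interchanged. By the symmetry of $W(q)$, its chain of surfaces, read backwards, is the second half of the chain (\ref{eq:V}). \qed

\section{A criterion for good reduction}
\label{s:crit}

We collect the hypotheses of the previous two sections.

\begin{Definition}\label{def:good}
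The pairs $(E_1,q_1)$, $(E_2,q_2)$ are good over $R$ if the $E_i$ are elliptic curves over $R$, the forms $q_i\in R[s,t]$ have unit resultant, and one of the following holds:
\begin{itemize}
\item[(a)] both forms are tame;
\item[(b)] both forms are standard, and the $2$-torsion points of the $E_i$ are $L$-rational.
\end{itemize}
For even $n$, we omit $E_2$ and the conditions on it.
\end{Definition}

In case (b), the two forms may be standard with respect to different bases.

\begin{Proposition}\label{prop:crit}
If the pairs are good over $R$, then $V_n$ has a smooth projective model over $R$.
\end{Proposition}

\emph{Proof:} Adapted models exist by Lemma \ref{lem:tame} or Prop.~\ref{prop:standard}. Now apply Lemma \ref{lem:smooth}. \qed

\begin{Corollary}\label{cor:crit}
In the situation of Lemma \ref{lem:weil}, let $L'/L$ be an unramified extension of $p$-adic fields. If the pairs are good over $\OO_{L'}$, then $X$ has a smooth projective model over $\OO_L$.
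\end{Corollary}

\emph{Proof:} Take the model $\cZ_h\to\PP^1_{\OO_{L'}}$ from Lemma \ref{lem:smooth}. Let $\cX$ be its Weil restriction along the finite \'etale cover $\PP^1_{\OO_{L'}}\to\PP^1_{\OO_L}$. This is a projective model of $X$ which becomes $\cZ_h\times_{\PP^1}\bar\cZ_h$ over $\OO_{L'}$. Both factors are smooth over $\OO_{L'}$. One of them is smooth over $U_{q_1}$, and the other over $U_{q_2}$. As in the proof of Lemma \ref{lem:smooth}, the fibre product is smooth over $\OO_{L'}$. Hence $\cX$ is smooth over $\OO_L$. \qed

To apply these results, we may first modify the pairs in two ways:
\begin{itemize}
\item make the same invertible linear substitution in $q_1$ and $q_2$;
\item replace $(E_i,q_i)$ by $(E_i^{(c_i)},q_i/c_i)$, as in (\ref{eq:twist}).
\end{itemize}
Neither operation changes $V_n$. Nor do they change the Weil restriction $X$, provided that the substitution is defined over $L$ and $c_2=\bar c_1$.

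\section{Good reduction over quadratic fields}
\label{s:quad}

This section proves Theorem \ref{thm}. We start with odd $n=2h+1$ and fix the following notation:

\begin{tabular}{ll}
$k$ & the field $\Q(\rho)$, where $\rho^2=-139$\\
$\theta$ & $(5+\rho)/2$, so that $\theta^2=5\theta-41$\\
$\mu$ & $\theta+3$, so that $\mu\bar\mu=65$, $\mu+\bar\mu=11$ and $\mu-\bar\mu=\rho$\\
$\kappa$ & $21+4\rho=65-8\bar\mu$, so that $\kappa^2-65=-336\,\bar\mu$\\
$\tau$ & the linear form $\rho\,t$, so that $\bar\tau=-\tau$\\
$E$ & the elliptic curve $y^2+xy=x^3+(1-\theta)x^2+(\theta-14)x+\theta+4$\\
$q$ & the form $s^2+2\kappa s\tau+65\tau^2$, so that $\bar q=s^2-2\bar\kappa s\tau+65\tau^2$\\
$X_n$ & the Weil restriction from Lemma \ref{lem:weil} for $k/\Q$ and the pairs $(E,q)$, $(\bar E,\bar q)$
\end{tabular}

The curve $E$ has $b_2=5-4\theta$, $b_4=2\theta-28$ and $b_6=4\theta+16$. From these one computes
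\begin{equation}\label{eq:inv}
c_4=41-8\theta=-\theta\mu,\qquad c_6=164\theta-93=(17-\theta)\mu^2,\qquad \Delta=547-56\theta=-\mu^3.
\end{equation}
With respect to the variables $s,\tau$, we have
\begin{equation}\label{eq:res}
\disc(q)=-2^6\cdot 21\,\bar\mu,\qquad \disc(\bar q)=-2^6\cdot 21\,\mu,\qquad \text{resultant}(q,\bar q)=65\cdot 84^2.
\end{equation}
In particular, $q\bar q$ is separable. By Prop.~\ref{prop:CY} and Lemma \ref{lem:weil}, $X_n$ is a Calabi--Yau $n$-fold over $\Q$.

\begin{Proposition}\label{prop:odd}
Let $n\geq 3$ be odd. Let $m\equiv 3\bmod 4$ be squarefree and divisible by $3\cdot 5\cdot 7\cdot 13\cdot 139$. Then $X_n$ has everywhere good reduction over $\Q(\sqrt m)$.
\end{Proposition}

\emph{Proof:} Let $L$ be the completion of $\Q(\sqrt m)$ at a place above a prime $p$. Put $L'=L(\rho)$ and $\varpi=\sqrt m$. If $p$ divides $m$, then $\varpi$ is a uniformiser of $L$.

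The extension $L'/L$ is unramified. For $p\neq 139$, this holds because $k/\Q$ is unramified at $p$. For $p=139$, it holds because $L'$ is generated by a square root of the unit $-139/m$. It is therefore enough to make the pairs good over $\OO_{L'}$ by the operations from section \ref{s:crit}. Then Prop.~\ref{prop:crit} applies if $L'=L$, and Cor.~\ref{cor:crit} applies otherwise. We distinguish five cases. In the first four we verify (a) of Def.~\ref{def:good}, and in the last we verify (b). By (\ref{eq:inv}), $E$ and $\bar E$ are elliptic curves over $\OO_{L'}$ unless $p=5$ or $13$.

\textbf{Case 1:}\;\; $p\neq 2,3,5,7,13,139$.

Here $\tau$ is a unit multiple of $t$, and all quantities in (\ref{eq:res}) are units. The pairs are good as they stand.

\textbf{Case 2:}\;\; $p=139$.

Substitute $t=t'/\varpi$. Then $\tau=(\rho/\varpi)\,t'$ is a unit multiple of $t'$, and we conclude as in Case 1.

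\textbf{Case 3:}\;\; $p=3$ or $7$.

Since $\kappa\tau=21\tau-556t$, completing the square gives
\[
q=(s-556t+21\tau)^2+336\,\bar\mu\,\tau^2,\qquad \bar q=(s-556t-21\tau)^2+336\,\mu\,\tau^2.
\]
Substitute $s=556t+\varpi s'$ and divide both forms by $m$. As $m$ is a square in $L$, this does not affect the curves. The new forms are integral. Modulo $\varpi$ they become
\[
s'^2+\eta\,\bar\mu\,\tau^2,\qquad s'^2+\eta\,\mu\,\tau^2,\qquad\text{where } \eta=336/m.
\]
The elements $\eta$, $\mu$, $\bar\mu$ and $\mu-\bar\mu=\rho$ are units. So the forms are tame with unit resultant.

\textbf{Case 4:}\;\; $p=5$ or $13$.

These primes split in $k$, so $L'=L$. Since $\mu\bar\mu=65$ and $\mu+\bar\mu=11$, we can choose the embedding $k\subset L$ so that $\bar\mu$ and $\mu/\varpi^2$ are units. Then $\kappa$ is a unit, whereas $\bar\kappa=65-8\mu$ is divisible by $\varpi^2$. Substitute $s=\varpi s'$. The forms $q/\varpi$ and $\bar q/m$ are integral, and
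\[
q/\varpi\equiv 2\kappa\,s'\tau,\qquad \bar q/m\equiv s'^2+\tfrac{65}{m}\,\tau^2\pmod\varpi.
\]
Hence they are tame with unit resultant. The curve $\bar E$ is unchanged and has unit discriminant $-\bar\mu^3$. The curve $E$ has to be replaced by
\[
E^{(\varpi)}:\;\; y^2=x^3-27\,\frac{c_4}{\varpi^2}\,x-54\,\frac{c_6}{\varpi^3}.
\]
By (\ref{eq:inv}), this equation is integral, and its discriminant $-6^{12}\mu^3/\varpi^6$ is a unit.

\textbf{Case 5:}\;\; $p=2$.

We have $-139\equiv 5\bmod 8$ and $m\equiv 3\bmod 4$. Thus $-139$ and $m$ generate $\Z_2^*$ modulo squares, and every element of $\Z_2^*$ is a square in $L'$. Furthermore $\sqrt{65}\in\Z_2$, and
\[
(\mu+\sqrt{65})^2=\mu\,(11+2\sqrt{65}).
\]
Hence $\mu$ is a square in $L'$, and so is $\bar\mu$.

We first check the torsion points. If $x$ is the abscissa of a point of order two on $E$, then $4x$ is a root of
\[
\xi^3+b_2\xi^2+8b_4\xi+16b_6\equiv\xi^2(\xi+1)\pmod 2.
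\]
By Hensel's lemma, this cubic has a root in $L'$. Up to a square, its discriminant is $\Delta=-\mu^3$, which is a square in $L'$. So all $2$-torsion points of $E$ are $L'$-rational. The same follows for $\bar E$ by conjugation.

Now choose a unit $r\in\OO_{L'}$ with $r^2=-21\bar\mu$. Then $\kappa^2-65=16r^2$, so that
\[
q=\big(s+(\kappa-4r)\tau\big)\big(s+(\kappa+4r)\tau\big)=4\,T(T+4S),\qquad T=\frac{s+(\kappa-4r)\tau}{2},\quad S=r\tau.
\]
Substitute $s=2s'-t$. Since $\kappa\equiv\rho\equiv 1\bmod 2$, the form
\[
T=s'+\frac{(\kappa-4r)\rho-1}{2}\,t
\]
is integral, while $S$ is a unit multiple of $t$. Hence $q/4$ is standard, and so is its conjugate $\bar q/4=\bar T(\bar T+4\bar S)$. Their reductions are $T^2$ and $\bar T^2$. These have no common zero, because $T$ and $\bar T$ are monic in $s'$ and
\[
T-\bar T=(21-2r-2\bar r)\,\tau
\]
is a unit multiple of $t$. Thus the resultant is a unit. \qed

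In even dimension, we can work over $\Q$ from the start. Let $X_n=V_n$ for the data
\[
E_1:\;y^2+xy=x^3+16x^2+65x,\qquad q_1=-st,\qquad q_2=s^2+130st+65t^2.
\]
The curve has $c_4=17\cdot 65$, $c_6=7\cdot 65^2$ and $\Delta=65^3$. The forms have discriminants $1$ and $2^8\cdot 65$ and resultant $65$. Again $X_n$ is Calabi--Yau by Prop.~\ref{prop:CY}.

\begin{Proposition}\label{prop:even}
Let $n\geq 4$ be even. Then $X_n$ has good reduction over $\Q$ at all primes except possibly $5$ and $13$. It has everywhere good reduction over $\Q(\sqrt m)$ for all squarefree $m$ divisible by $65$.
\end{Proposition}

\emph{Proof:} We apply Prop.~\ref{prop:crit}. For $p\neq 2,5,13$, the data are good over $\Z_p$.

Let $p=2$, and write $w=\sqrt{65}\in\Z_2^*$. The $2$-division polynomial $x(4x^2+65x+260)$ splits over $\Q_2$, since its quadratic factor has discriminant $65$. After the substitution $s=4s'-t$, we find
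\[
q_1=t(t-4s'),\qquad q_2/16=T(T+4wt),\qquad T=s'+(16-2w)t.
\]
These forms are standard and reduce to $t^2$ and $s'^2$. So the data are good over $\Z_2$.

Let $p=5$ or $13$, and work over $\Q_p(\varpi)$ with $\varpi=\sqrt m$. The substitution $s=\varpi s'$ gives $q_1/\varpi=-s't$ and $q_2/m\equiv s'^2+\frac{65}{m}t^2\bmod\varpi$. The twist $E_1^{(\varpi)}$ has an integral equation with unit discriminant, exactly as in Case 4 above. Hence the data are good. \qed

Props.~\ref{prop:odd} and \ref{prop:even} prove Theorem \ref{thm}. Among the quadratic fields of a given sign, the condition $m\equiv 3\bmod 4$ has density $1/6$, and the condition $p\mid m$ has density $1/(p+1)$ for odd $p$. These conditions are independent. The fields in the theorem thus have density $1/2257920$ for odd $n$ and $1/84$ for even $n$.

\begin{Remark}
Case 4 explains the role of the field $k$. There an odd power of $\varpi$ is removed from exactly one of the two forms. For odd $n$, the two ends of the chain belong to different forms, so only one of the two elliptic curves gets twisted. Accordingly, we chose $E$ with reduction of type $III$ at one prime above each of $5$ and $13$, and with good reduction at the conjugate primes. The Weil restriction makes this asymmetric choice rational. Its ramification at $139$ is again absorbed by $\Q(\sqrt m)$.
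\end{Remark}

\section{Projective models over rings of integers}
\label{s:global}

In the previous section, the coordinates depended on the prime. We finish with data which are good over a whole ring of integers.

\begin{Proposition}\label{prop:unit}
Let $K$ be a number field with a unit $u\in\OO_K^*$ such that $1+16u$ is also a unit. Then for every $n\geq 3$, there is a smooth projective scheme over $\OO_K$ whose generic fibre is a Calabi--Yau $n$-fold.
\end{Proposition}

\emph{Proof:} Take
\[
E_1=E_2:\;\;y^2+xy=x^3-4ux^2-ux,\qquad q_1=t(t+4s),\qquad q_2=s(s-4ut).
\]
The curve has discriminant $u^2(1+16u)^2$ and $2$-division polynomial $x(4x+1)(x-4u)$. (Over quadratic fields such curves are well known, cf.~\cite{Setzer}, \cite{Comalada}.) Both forms are standard, and their resultant is $1+16u$ up to sign. So the pairs are good over $\OO_K$, and the claim follows from Props.~\ref{prop:CY} and \ref{prop:crit}. \qed

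\emph{Proof of Theorem \ref{thm2}:} The roots of $x^2\pm(16x+1)$ satisfy the hypothesis of Prop.~\ref{prop:unit}. They generate $\Q(\sqrt 7)$ and $\Q(\sqrt{65})$. For $d\geq 3$ and $a\in\Z$, let $u$ be a root of
\[
P_a(x)=x^d+(16x+1)(ax+1).
\]
This polynomial is monic with constant term $1$, so $u$ is a unit. The element $1+16u$ divides $u^d$, so it is a unit as well.

As a polynomial in $a$ and $x$, $P_a$ is irreducible, since it is linear in $a$ with coprime coefficients $x(16x+1)$ and $x^d+16x+1$. By Hilbert's irreducibility theorem, $\Q(u)$ has degree $d$ for infinitely many integers $a$. Different values of $a$ give different $u$. By Siegel's theorem, the equation $v-16u=1$ has only finitely many solutions in units $u,v$ of a given number field (see \cite{Serre} for both theorems). Hence infinitely many fields occur. \qed

\begin{Example}
Let $K=\Q(\sqrt{65})$ and $u=8+\sqrt{65}$, so that $1+16u=u^2$. The elliptic curve above has $j$-invariant $257^3$ and hence no complex multiplication. The forms (\ref{eq:FG}) are
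\[
F=y^2z+xyz-x^3+4ux^2z+uxz^2,\qquad G=(2y+x)^2z.
\]
For $n=3$, the two elliptic surfaces are given by the pencils $tF+sG$ and $sF-utG$. Eliminating $(s:t)$, we obtain the hypersurface of bidegree $(3,3)$
\[
F(x,y,z)\,F(x',y',z')+u\,G(x,y,z)\,G(x',y',z')=0
\]
in $\PP^2\times\PP^2$. After the nine blow-ups of Lemma \ref{lem:pencil} in each factor, its strict transform is smooth and projective over $\Z[\frac{1+\sqrt{65}}{2}]$. The generic fibre is a Calabi--Yau threefold, with $h^{1,1}=h^{2,1}=19$ by \cite{Schoen}.
\end{Example}

\begin{thebibliography}{99}

\bibitem{A} V.~A.~Abrashkin, \emph{Modular representations of the Galois group of a local field, and a generalization of the Shafarevich conjecture}, Math.~USSR-Izv.~35 (1990), 469--518.

\bibitem{Borcea} C.~Borcea, \emph{Calabi--Yau threefolds and complex multiplication}, in: Essays on mirror manifolds, International Press (1992), 489--502.

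\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer (1990).

\bibitem{Comalada} S.~Comalada, \emph{Elliptic curves with trivial conductor over quadratic fields}, Pacific J.~Math.~144 (1990), 237--258.

\bibitem{CH} S.~Cynk, K.~Hulek, \emph{Higher-dimensional modular Calabi--Yau manifolds}, Canad.~Math.~Bull.~50 (2007), 486--503.

\bibitem{CS} S.~Cynk, M.~Sch\"utt, \emph{Generalised Kummer constructions and Weil restrictions}, J.~Number Theory 129 (2009), 1965--1975.

\bibitem{DW} R.~Donagi, K.~Wendland, \emph{On orbifolds and free fermion constructions}, J.~Geom.~Phys.~59 (2009), 942--968.

\bibitem{F} J.-M.~Fontaine, \emph{Sch\'emas propres et lisses sur $\Z$}, in: Proceedings of the Indo-French Conference on Geometry (Bombay, 1989), Hindustan Book Agency (1993), 43--56.

\bibitem{GH} A.~Gonzalez-Hernandez, \emph{Explicit desingularisation of Kummer surfaces in characteristic two via specialisation}, arXiv:2409.04532.

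\bibitem{LS} C.~D.~Lazda, A.~N.~Skorobogatov, \emph{Reduction of Kummer surfaces modulo 2 in the non-supersingular case}, \'Epijournal G\'eom.~Alg\'ebrique 7 (2023), Article 10.

\bibitem{M} Y.~Matsumoto, \emph{Supersingular reduction of Kummer surfaces in residue characteristic 2}, arXiv:2302.09535.

\bibitem{Nori} M.~V.~Nori, \emph{Zariski's conjecture and related problems}, Ann.~Sci.~\'Ecole Norm.~Sup.~16 (1983), 305--344.

\bibitem{Schoen} C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math.~Z.~197 (1988), 177--199.

\bibitem{Schroer} S.~Schr\"oer, \emph{K3 surfaces over small number fields and Kummer constructions in families}, arXiv:2506.14732, revised version of September 2026.

\bibitem{Serre} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg (1997).

\bibitem{Setzer} B.~Setzer, \emph{Elliptic curves with good reduction everywhere over quadratic fields and having rational $j$-invariant}, Illinois J.~Math.~25 (1981), 233--245.

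\end{thebibliography}

\end{document}
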